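\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\BE}{\mathsf{BE}_w}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
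\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title[A noncommutative splitting theorem]{A splitting theorem for the noncommutative transport distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Cheeger--Gromoll splitting theorem for symmetric quantum Markov semigroups of nonnegative curvature and dimension at most $N$ on semifinite von Neumann algebras. If the state space contains a copy of $\IR^k$ that is isometric for both the Connes distance and the Carlen--Maas distance, then this copy lies in an invariant subalgebra that is a twisted crossed product by $\IR^k$, and the semigroup splits off the Euclidean heat semigroup. For $k=N$ the whole algebra is a Moyal space. This characterizes the canonical commutation relations in metric terms.
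\end{abstract}

\maketitle

\section*{Introduction}

Optimal transport gives a meaning to lower Ricci curvature bounds on spaces without a smooth structure \cite{Stu06,LV09}. Such bounds imply functional inequalities, and they also restrict what the space can look like. The basic result of the second kind is the splitting theorem of Cheeger and Gromoll \cite{CG71}: a complete manifold of nonnegative Ricci curvature that contains a line is a product with $\IR$. It was extended to Ricci limit spaces by Cheeger and Colding \cite{CC96} and to $\mathrm{RCD}(0,N)$ spaces by Gigli \cite{Gig13}, and the structure theory of these spaces rests on it.

In the noncommutative version of the subject, the space is replaced by a von Neumann algebra $\M$ with a trace $\tau$, and the heat flow by a quantum Markov semigroup $(P_t)$ with carr\'e du champ $\Gamma$. The density operators then carry two natural distances. One is the Connes distance \cite{Con89}
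\begin{equation*}
d(\rho_0,\rho_1)=\sup\{\tau(a(\rho_1-\rho_0))\mid a=a^\ast,\ \Gamma(a)\leq 1\},
\end{equation*}
an analog of the $L^1$-Wasserstein distance. The other is the Carlen--Maas distance $\W\geq d$ \cite{CM14,CM17,MM17,Wir18}, an analog of the $L^2$-Wasserstein distance in the form of Benamou and Brenier \cite{BB00}. For matrix algebras, Wirth \cite{Wir22} expressed $\W$ through subsolutions of a Hamilton--Jacobi equation. Curvature bounds in this setting have led to many inequalities (see e.g.\ \cite{JM10,CM17}), and the curvature-dimension conditions of Wirth and Zhang \cite{WZ23} imply a Bonnet--Myers theorem. Much less is known about rigidity. The closest work we know concerns the Lichnerowicz inequality for graphs \cite{LMP24} and for word-length semigroups \cite{Wir26}.

Here we prove a splitting theorem in this framework. Since there are no points, a line has to consist of states. Along a line in a manifold, the Dirac masses form an isometric copy of $\IR$ for all Wasserstein distances at once. Accordingly, we call a family of states $(\rho_x)_{x\in\IR^k}$ a \emph{$k$-flat} if
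\begin{equation*}
d(\rho_x,\rho_y)=\W(\rho_x,\rho_y)=\abs{x-y}\qquad\text{for all }x,y\in\IR^k.
\end{equation*}
The remaining terms are defined in Section \ref{sec:setting}, and the full statement is Theorem \ref{thm:main}.

\begin{theorem*}
Let $(P_t)$ be an ergodic, locally compact, $\tau$-symmetric quantum Markov semigroup on $\M$ that has a carr\'e du champ and satisfies the Bakry--\'Emery condition $\BE(0,N)$. If there is a $k$-flat, then $k\leq N$, and the flat is an orbit of the dual action on an invariant subalgebra
\begin{equation*}
\M_0=\N\rtimes_\theta\IR^k.
\end{equation*}
The unitaries $W(p)$ of this twisted crossed product satisfy
\begin{equation*}
W(p)W(q)=e^{ip\cdot\theta q}W(p+q),\qquad P_t(W(p)y)=e^{-t\abs p^2}W(p)P_t(y)\quad(y\in\N).
\end{equation*}
If $k<N$, then $\BE(0,N-k)$ holds on $\N$. If $k=N$, then $\N=\IC1$ and $\M=\M_0$, so that $(P_t)$ is the heat semigroup of a Moyal space.
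\end{theorem*}

In particular, if $k=N$ and $\M$ is a factor, then $N=2n$, $\M$ is the algebra of $n$ bosonic modes, and $(P_t)$ is a Gaussian noise semigroup. No symmetry or locality of the semigroup beyond $\tau$-symmetry is assumed. The translations and the commutation relations are part of the conclusion.

If $\M$ is commutative, then $\M_0=\M$, and we recover the classical splitting of the measure space and its heat flow. In general the passage to a subalgebra cannot be avoided (Example \ref{ex:orbifold}), although the semigroup always splits on the whole Hilbert space $L^2(\M,\tau)$. A line for the Connes distance alone does not force a splitting (Example \ref{ex:Z}).

The first half of the proof follows Cheeger and Gromoll: a comparison estimate shows that Busemann functions are harmonic, and equality in Bochner's inequality makes their gradients parallel. Our comparison estimate is a version of the space-time Wasserstein control of \cite{Kuw15,EKS15}, and it comes from an explicit subsolution in the sense of \cite{Wir22}. Equality in gradient estimates was used to split metric measure spaces in \cite{ABS19,Li25}. The second half has no classical counterpart. A parallel vector field $\xi$ need not generate a flow, because it need not commute with the algebra. We show that the completely positive map $b\mapsto\xi^\ast b\xi$ commutes with $(P_t)$. The gap between the logarithmic and the arithmetic mean then forces the flat into the fixed-point algebra of this map, and there the exponentials of approximate Busemann functions accumulate at Weyl operators.

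Some questions remain open. We do not know whether a line for $\W$ alone suffices. In Euclidean space all such lines are translations \cite{Klo10}. We also do not treat almost splitting, or semigroups that are only symmetric with respect to a nontracial weight.

\section{Setting and basic definitions}\label{sec:setting}

In this section we fix the standing assumptions and define the two distances. The framework is that of \cite{CS03,Wir18}.

Let $\M$ be a von Neumann algebra with separable predual and $\tau$ a normal semifinite faithful (n.s.f.) trace. We write $L^p=L^p(\M,\tau)$ and $\langle a,b\rangle=\tau(a^\ast b)$, and we let $\M$ act on $L^2$ from the left. The set of densities $\{\sigma\in L^1_+\mid\tau(\sigma)=1\}$ is denoted by $\St$.

Let $(P_t)$ be a \emph{$\tau$-symmetric quantum Markov semigroup}, that is, a weak$^\ast$ continuous semigroup of normal unital completely positive maps with $\tau(P_t(a)b)=\tau(aP_t(b))$ for $a,b\in\M_+$. It acts on every $L^p$. We assume that it is \emph{ergodic}, so that its only fixed points in $\M$ are the scalars. Let $\sL\leq0$ be its generator on $L^2$ and $\E$ the associated form, with domain $\V$. Then $\B=\V\cap\M$ is a $\ast$-algebra and a form core.

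We assume that $(P_t)$ \emph{has a carr\'e du champ}. By \cite{CS03} and \cite[Section 2]{Wir18} this means that there are
\begin{itemize}
\item a Hilbert space $\cH$ with commuting normal unital left and right actions of $\M$,
\item an antiunitary involution $J$ on $\cH$ with $J(a\eta b)=b^\ast(J\eta)a^\ast$,
\item a closed operator $\partial\colon\V\to\cH$ with $\E(a,b)=\langle\partial a,\partial b\rangle$ and $J\partial a=\partial(a^\ast)$, such that $\partial(ab)=(\partial a)b+a\partial b$ on $\B$.
\end{itemize}
For $a,b\in\V$ define $\Gamma(a,b)\in L^1$ by $\tau(\Gamma(a,b)c)=\langle\partial a,(\partial b)c\rangle$ for $c\in\M$, and let $\Gamma(a)=\Gamma(a,a)$. The product rule gives
\begin{equation}\label{eq:gamma}
2\tau(\Gamma(a,b)c)=\E(a,bc)+\E(ac^\ast,b)-\E(c^\ast,a^\ast b),\qquad a,b,c\in\B.
\end{equation}

A \emph{vector field} is a bounded operator $\xi\colon L^2\to\cH$ that intertwines the right actions. Its values are written $\xi(y)$, while $a\xi$ and $\xi a$ denote compositions with the left action of $a\in\M$. If $\xi,\eta$ are vector fields, then $\xi^\ast\eta\in\M$. We put $\tilde\xi(y)=J\xi(y^\ast)$. This operator intertwines the left actions.

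Let $\A$ be the set of all $a\in\M$ such that $a\V\subset\V$ and $b\mapsto\partial(ab)-a\partial b$ extends to a bounded operator $\nabla a\colon L^2\to\cH$. Then $\nabla a$ is a vector field, and $\A$ is a unital algebra with $\nabla(ab)=(\nabla a)b+a\nabla b$. Since the graph of $\partial$ is weakly closed,
\begin{equation}\label{eq:closed}
a_n\in\A,\ a_n\to a\text{ weak}^\ast,\ \sup_n\norm{\nabla a_n}<\infty\ \Longrightarrow\ a\in\A,\ \nabla a_n\to\nabla a\text{ weakly}.
\end{equation}
An element $a\in\B$ lies in $\A$ if and only if $\Gamma(a)$ is bounded, and then $(\nabla a)(y)=(\partial a)y$ for $y\in L^2\cap\M$. Thus $\Gamma(a,b)=(\nabla a)^\ast\nabla b$ on $\A\cap\B$, and we use this formula to define $\Gamma$ on $\A$. Let $\Lip$ be the self-adjoint part of $\A\cap\B$, and let $\Lip_1=\{a\in\Lip\mid\Gamma(a)\leq1\}$.

\begin{definition}
The semigroup is \emph{locally compact} if $\{a\in\Lip_1\mid\norm a\leq1\}$ is relatively compact in the strong operator topology. It satisfies $\BE(0,N)$, where $0<N<\infty$, if
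\begin{equation}\label{eq:BE}
\tau(\sigma\Gamma(P_ta))+\frac{2t}N\abs{\tau(\sigma\sL P_ta)}^2\leq\tau(\sigma P_t\Gamma(a))
\end{equation}
for all $a\in\V$, $t>0$ and $\sigma\in\St\cap\M$.
\end{definition}

Both properties are assumed from now on. Local compactness is the conclusion of the Arzel\`a--Ascoli theorem, in the spirit of \cite{Rie98}. Inequality \eqref{eq:BE} is the gradient estimate of \cite{WZ23} for the right trivial mean. It follows from the usual Bakry--\'Emery condition $\Gamma(P_ta)+\frac{2t}N\abs{\sL P_ta}^2\leq P_t\Gamma(a)$, which is the integrated form of $\Gamma_2(a)\geq\frac1N\abs{\sL a}^2$.

\begin{lemma}\label{lem:smooth}
Let $t>0$.
\begin{enumerate}
\item[(a)] If $b\in\M$, then $P_tb\in\A$ and $\norm{\nabla P_tb}\leq\norm b/\sqrt{2t}$.
\item[(b)] If $a\in\Lip_1$, then $P_ta\in\Lip_1$ and $\norm{\sL P_ta}\leq\sqrt{N/2t}$.
\item[(c)] The operator $\sL P_t$ extends from $L^2\cap\M$ to a normal map on $\M$ of norm at most $2\sqrt N/t$. It is norm continuous in $t$ and is the derivative of $t\mapsto P_t$.
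\item[(d)] There are $h_n\in\Lip$ with $0\leq h_n\leq1$, $h_n\to1$ strongly and $\norm{\nabla h_n}\to0$.
\item[(e)] Inequality \eqref{eq:BE} holds for all $a\in\A$ and $\sigma\in\St$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is the standard interpolation argument. For $b\in L^2\cap\M$ and $\sigma\in\St\cap\M$, \eqref{eq:gamma} and \eqref{eq:BE} give
\begin{equation*}
\frac d{ds}\tau(P_s(\sigma)\abs{P_{t-s}b}^2)=2\tau(P_s(\sigma)\Gamma(P_{t-s}b))\geq2\tau(\sigma\Gamma(P_tb)).
\end{equation*}
Integrate over $(0,t)$. The general case follows from \eqref{eq:closed}.

(b) is immediate from \eqref{eq:BE}.

(c) Parts (a) and (b) at time $t/2$ give the bound on $L^2\cap\M$. By symmetry $\sL P_t$ is bounded on $L^1$, and its adjoint is the extension. The identity $P_t-P_s=\int_s^t\sL P_u\,du$ extends to $\M$ by dominated convergence. Together with $\sL P_{u+s}=P_u\sL P_s$ it gives the last claim.

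(d) Take $h_n=P_n(f_n)$ with sufficiently large projections $f_n$ of finite trace.

(e) We have $ah_n\in\A\cap\B$ and $\nabla(ah_n)\to\nabla a$ strongly. By \eqref{eq:closed}, $\nabla P_t(ah_n)\to\nabla P_ta$ weakly. As $\tau(\sigma\Gamma(b))=\norm{(\nabla b)(\sigma^{1/2})}^2$ for $b\in\A$, inequality \eqref{eq:BE} passes to the limit. All its terms are now continuous in $\sigma\in L^1$.
\end{proof}

Let $\Lambda(\lambda,\mu)=\int_0^1\lambda^s\mu^{1-s}\,ds$ be the logarithmic mean. For $\sigma\in\St$ let $L(\sigma)$ and $R(\sigma)$ be its left and right action on $\cH$, and put
\begin{equation*}
\norm{\partial a}_\sigma=\norm{\Lambda(L(\sigma),R(\sigma))^{1/2}\partial a},\qquad a\in\Lip.
\end{equation*}
From $\Lambda(\lambda,\mu)=\frac12(\sqrt\lambda+\sqrt\mu)\Lambda(\sqrt\lambda,\sqrt\mu)\leq\frac14(\sqrt\lambda+\sqrt\mu)^2$ we get
\begin{equation}\label{eq:means}
\norm{\partial a}_\sigma\leq\tfrac12\norm{(\nabla a+\widetilde{\nabla a})(\sigma^{1/2})}\leq\tau(\sigma\Gamma(a))^{1/2}.
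\end{equation}
A Borel curve $(\sigma_q)_{q\in[0,1]}$ in $\St$ has \emph{speed at most $c$} if
\begin{equation*}
\abs{\tau(a(\sigma_s-\sigma_r))}\leq c\int_r^s\norm{\partial a}_{\sigma_q}\,dq\qquad\text{for all }a\in\Lip,\ r\leq s.
\end{equation*}
The distance $\W(\rho,\rho')\in[0,\infty]$ is the infimum of all $c$ for which such a curve joins $\rho$ and $\rho'$. This is the Benamou--Brenier formula with the continuity equation in weak form, as in \cite{Wir18}, for curves of constant speed and with $\Lip$ as the space of test functions.

In order to include states such as Dirac masses, let $\overline\St$ be the completion of $(\St,\W)$. For $a\in\Lip$ the function $\rho\mapsto\rho(a)=\tau(a\rho)$ is Lipschitz by \eqref{eq:means}, so it extends to $\overline\St$, and
\begin{equation*}
d(\rho,\rho')=\sup_{a\in\Lip_1}(\rho'(a)-\rho(a))\leq\W(\rho,\rho').
\end{equation*}
By Lemma \ref{lem:smooth}(a), $P_t$ extends for $t>0$ to a map $\overline\St\to\St$ with
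\begin{equation}\label{eq:L1}
\norm{P_t\rho-P_t\rho'}_1\leq d(\rho,\rho')/\sqrt{2t}.
\end{equation}

\begin{definition}
A \emph{$k$-flat} is a family $(\rho_x)_{x\in\IR^k}$ in $\overline\St$ with $d(\rho_x,\rho_y)=\W(\rho_x,\rho_y)=\abs{x-y}$ for all $x,y$. A \emph{line} is a $1$-flat.
\end{definition}

\section{Parallel vector fields}

We first attach a parallel vector field to each direction of a flat. The following estimate takes the place of the Laplacian comparison theorem.

\begin{proposition}\label{prop:comparison}
For $a\in\Lip_1$, $t>0$ and $\rho,\rho'\in\overline\St$ we have
\begin{equation*}
\abs{\rho'(P_ta)-\rho(a)}\leq\sqrt{\W(\rho,\rho')^2+2Nt}.
\end{equation*}
\end{proposition}
\begin{proof}
By continuity we may assume that $\rho,\rho'\in\St$ are joined by a curve $(\sigma_q)$ of speed at most $c$. Let $A(s)=P_{ts^2}a$ and $m(s,q)=\tau(\dot A(s)\sigma_q)$. By Lemma \ref{lem:smooth}, $\dot A$ is norm continuous on $(0,1]$, takes values in $\Lip$ and is bounded by $\sqrt{2Nt}$. Hence $m$ is continuous on $(0,1]\times[0,1]$, and $F(s)=\tau(A(s)\sigma_s)$ is Lipschitz on $[0,1]$. From \eqref{eq:BE} and \eqref{eq:means} we obtain
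\begin{equation}\label{eq:HJ}
\norm{\partial A(s)}_\sigma^2+\frac{\tau(\dot A(s)\sigma)^2}{2Nt}\leq1\qquad\text{for all }\sigma\in\St.
\end{equation}
Therefore, for almost every $s$,
\begin{equation*}
F'(s)\leq m(s,s)+c\sqrt{1-m(s,s)^2/2Nt}\leq\sqrt{2Nt+c^2}.
\end{equation*}
Integrate, and apply the result to $\pm a$.
\end{proof}

In the language of \cite{Wir22}, \eqref{eq:HJ} implies that $\lambda A(s)-s(\frac12\lambda^2+Nt)$ is a Hamilton--Jacobi subsolution for every $\lambda\in\IR$. The proposition is the lower bound for $\W$ given by these subsolutions.

\begin{lemma}\label{lem:slope}
If $a\in\Lip$, $t>0$ and $w=\W(\rho,\rho')<\infty$, then
\begin{equation*}
\abs{\rho'(P_ta)-\rho(P_ta)}^2\leq w^2\bigl(\tau(\Gamma(a)P_t\rho)+w\norm{\Gamma(a)}/\sqrt{2t}\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Again we may assume $\rho,\rho'\in\St$. Along a curve of speed at most $c$ that starts at $\rho$ we have $\norm{\partial P_ta}_{\sigma_q}^2\leq\tau(\Gamma(a)P_t\sigma_q)$ by \eqref{eq:BE} and \eqref{eq:means}, and $\norm{P_t\sigma_q-P_t\rho}_1\leq c/\sqrt{2t}$ by \eqref{eq:L1}.
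\end{proof}

From now on we fix a $k$-flat $(\rho_x)$ and write $\be_1,\dots,\be_k$ for the standard basis of $\IR^k$. The density
\begin{equation*}
\omega=\int_0^\infty e^{-t}P_{t+1}\rho_0\,dt
\end{equation*}
is faithful. Indeed, let $f$ be its support. From $P_s\omega\leq e^s\omega$ we get $fP_s(1-f)f=0$, and by symmetry $(1-f)P_s(f)(1-f)=0$. Hence $P_sf=f$, and $f=1$ by ergodicity.

We say that a sequence $(a_n)$ in $\Lip$ with $\sup_n\norm{\nabla a_n}<\infty$ has \emph{slope} $p\in\IR^k$ if
\begin{equation*}
\rho_x(P_ta_n)-\rho_0(P_ta_n)\to p\cdot x\qquad\text{for all }x\in\IR^k,\ t>0.
\end{equation*}
In this case, applying Lemma \ref{lem:slope} to $\rho_0,\rho_{rp}$ and letting first $n\to\infty$ and then $r\to0$ shows that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\tau(\Gamma(a_n)P_t\rho_0)\geq\abs p^2\qquad\text{for all }t>0.
\end{equation}
A \emph{$j$-calibration} is a sequence in $\Lip_1$ of slope $\be_j$. Calibrations replace Busemann functions. The class of $j$-calibrations is stable under taking subsequences, taking midpoints and applying $P_s$.

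\begin{lemma}\label{lem:xi}
For every $j$ there is a $j$-calibration. Moreover, there is an isometric vector field $\xi_j$ such that $\nabla a_n\to\xi_j$ strongly for every $j$-calibration $(a_n)$.
\end{lemma}
\begin{proof}
Since $d(\rho_{-n\be_j},\rho_{n\be_j})=2n$, there are $a_n\in\Lip_1$ and $c_n\in\IR$ with $\rho_{\pm n\be_j}(a_n)=c_n\pm n+o(1)$. By Proposition \ref{prop:comparison},
\begin{equation*}
\abs{\rho_x(P_ta_n)-\rho_{\pm n\be_j}(a_n)}\leq\sqrt{\abs{x\mp n\be_j}^2+2Nt}=n\mp x_j+o(1).
\end{equation*}
The two signs together give $\rho_x(P_ta_n)=c_n+x_j+o(1)$, so $(a_n)$ is a $j$-calibration.

For any $j$-calibration, \eqref{eq:lower} gives $\tau((1-\Gamma(a_n))\omega)\to0$. As $\omega$ is faithful, $\Gamma(a_n)\to1$ weak$^\ast$. If $(b_n)$ is a second one, then
\begin{equation*}
\Gamma(a_n-b_n)=2\Gamma(a_n)+2\Gamma(b_n)-4\Gamma(\tfrac12(a_n+b_n))\to0\quad\text{weak}^\ast,
\end{equation*}
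that is, $\nabla a_n-\nabla b_n\to0$ strongly. Applied to pairs of subsequences, this shows that $(\nabla a_n)$ is strongly Cauchy. The limit is isometric and does not depend on the calibration.
\end{proof}

Put $D_j=\xi_j^\ast\partial\colon\V\to L^2$. For $p\in\IR^k$ we write $\xi_p=\sum_jp_j\xi_j$ and $D_p=\sum_jp_jD_j$. Note that $D_jb=\xi_j^\ast\nabla b\in\M$ for $b\in\A\cap\B$.

\begin{proposition}\label{prop:parallel}
The operators $D_j$ are skew-symmetric and commute with $P_t$ on $\V$. The elements $\xi_i^\ast\xi_j$ are scalars.
\end{proposition}
\begin{proof}
Fix $t>0$ and $\sigma\in\St\cap\M$. By \eqref{eq:BE} the form
\begin{equation}\label{eq:deficit}
\mathcal R(a,b)=\tau\bigl(\sigma(P_t\Gamma(a,b)-\Gamma(P_ta,P_tb))\bigr)
\end{equation}
is positive semidefinite on $\V$. If $(a_n)$ is a $j$-calibration, then so is $(P_ta_n)$, whence $\mathcal R(a_n,a_n)\to0$. By the Cauchy--Schwarz inequality,
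\begin{equation*}
0=\lim_n\mathcal R(a_n,b)=\langle P_t\sigma,D_jb\rangle-\langle\sigma,D_jP_tb\rangle,\qquad b\in\V.
\end{equation*}
So $P_tD_j=D_jP_t$. In the same way $\mathcal R(b_n,a_n)\to0$ for an $i$-calibration $(b_n)$. This gives $P_t(\xi_i^\ast\xi_j)=\xi_i^\ast\xi_j$, so $\xi_i^\ast\xi_j$ is a scalar.

For $b,c\in\B$ and $a=P_sa_n$, the product rule and $J\partial a=\partial a$ give
\begin{equation*}
\langle(\partial a)b,\partial c\rangle+\langle\partial b,(\partial a)c\rangle=\E(a,cb^\ast)=-\tau((\sL P_sa_n)cb^\ast).
\end{equation*}
As $n\to\infty$, the left side tends to $\langle b,D_jc\rangle+\langle D_jb,c\rangle$, which does not depend on $s$. The right side is bounded by $\sqrt{N/2s}\,\norm b_2\norm c_2$. Let $s\to\infty$.
\end{proof}

Let $\cC$ be the union of the spectral subspaces $1_{[-m,0]}(\sL)L^2$, $m>0$. It is a $\ast$-invariant form core. By the proposition, $D_j$ restricts to a bounded skew-adjoint operator on each of these subspaces and commutes with $\sL$ there.

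\section{The centralizer}

We now study the subalgebra on which the $D_j$ act as derivations, namely
\begin{equation*}
\M_0=\{b\in\M\mid b\xi_j=\xi_jb\text{ and }b^\ast\xi_j=\xi_jb^\ast\text{ for all }j\}.
\end{equation*}
It is a von Neumann subalgebra. Consider the normal unital completely positive maps $E_j(b)=\xi_j^\ast b\xi_j$ on $\M$. For $b,y\in L^2\cap\M$, the identity $b((\partial a_n)y)=(b\,\partial a_n)y$ gives in the limit $b\,\xi_j(y)=\tilde\xi_j(b)y$. Hence $E_j$ agrees on $L^2\cap\M$ with the contraction $\xi_j^\ast\tilde\xi_j$ of $L^2$, which we also call $E_j$. Conjugation by $y\mapsto y^\ast$ fixes $E_j$ and turns $\xi_j^\ast\tilde\xi_j$ into $\tilde\xi_j^\ast\xi_j$, so $E_j$ is self-adjoint on $L^2$. Since $\xi_j$ and $\tilde\xi_j$ are isometries, we have for $b\in L^2\cap\M$
\begin{equation}\label{eq:M0}
b\in\M_0\iff\xi_j(b)=\tilde\xi_j(b)\text{ for all }j\iff E_jb=b\text{ for all }j.
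\end{equation}

\begin{lemma}\label{lem:E}
The map $E_j$ commutes with $P_t$.
\end{lemma}
\begin{proof}
We drop the index $j$. Let $D'=\tilde\xi^\ast\partial$, so that $D'b=(D(b^\ast))^\ast$. Like $D$, it is skew-symmetric, preserves $\cC$ and commutes with $\sL$ on $\cC$. Let $(a_n)$ be a calibration. For $c\in\V$ we have $ca_n\in\V$ and $\partial(ca_n)=(\partial c)a_n+\widetilde{\nabla a_n}(c)$. It follows that
\begin{equation}\label{eq:Elimit}
D(ca_n)-(Dc)a_n\to Ec\quad\text{in }L^2.
\end{equation}
For $b,c\in\cC$ it also follows that
\begin{align*}
K_n(b,c)&:=\langle\sL b,ca_n\rangle-\langle b,(\sL c)a_n\rangle\\
&\phantom{:}=\langle\widetilde{\nabla a_n}(b),\partial c\rangle-\langle\partial b,\widetilde{\nabla a_n}(c)\rangle\to2\langle b,D'c\rangle.
\end{align*}
Using \eqref{eq:Elimit} for $c$ and $\sL c$, and the skew-symmetry of $D$, we obtain
\begin{align*}
\langle\sL b,Ec\rangle-\langle b,E\sL c\rangle&=-\lim_n\bigl(K_n(Db,c)+K_n(b,Dc)\bigr)\\
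&=2\langle b,(DD'-D'D)c\rangle.
\end{align*}
Now replace $b,c$ by $b^\ast,c^\ast$ and take complex conjugates. The left side does not change. On the right side $D$ and $D'$ are interchanged, so it changes sign. Hence both sides vanish, and $s\mapsto\langle P_{t-s}b,EP_sc\rangle$ is constant. This proves the claim on $L^2$, and on $\M$ by normality.
\end{proof}

The next result is the only step towards the splitting that would fail for the arithmetic mean in place of $\Lambda$.

\begin{proposition}\label{prop:central}
The trace $\tau$ is semifinite on $\M_0$, the algebra $\M_0$ is invariant under $(P_t)$, and $P_t\rho_x\in L^1(\M_0)$ for all $t>0$ and $x\in\IR^k$.
\end{proposition}
\begin{proof}
Fix $x$, $j$ and $0<\epsilon<\frac15$. Choose $\sigma_0,\sigma_1\in\St$ within $\W$-distance $\epsilon^2$ of $\rho_x$ and $\rho_{x+\epsilon\be_j}$, and join them by a curve $(\sigma_q)$ of speed at most $\epsilon+3\epsilon^2$. Test this curve with $P_1a_n$, where $(a_n)$ is a $j$-calibration. By \eqref{eq:means} and dominated convergence,
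\begin{equation*}
\epsilon-2\epsilon^2\leq(\epsilon+3\epsilon^2)\int_0^1\tfrac12\norm{(\xi_j+\tilde\xi_j)(\sigma_q^{1/2})}\,dq.
\end{equation*}
So the integrand is at least $1-5\epsilon$ at some point $\sigma$ of the curve. By the parallelogram law, $\norm{(\xi_j-\tilde\xi_j)(\sigma^{1/2})}^2\leq40\epsilon$. The unit vectors $\xi_j(\sigma^{1/2})$ and $\tilde\xi_j(\sigma^{1/2})$ represent the states $\tau(\sigma E_j(\cdot))$ and $\tau(\sigma\,\cdot)$ for the left action. Thus
\begin{equation*}
\abs{\tau(\sigma(E_jb-b))}\leq2\sqrt{40\epsilon}\,\norm b,\qquad b\in\M.
\end{equation*}
We apply this to $P_tb$. Since $d(\sigma,\rho_x)\leq2\epsilon$, Lemma \ref{lem:E} and \eqref{eq:L1} allow us to let $\epsilon\to0$. Hence $\rho=P_t\rho_x$, and therefore also $\rho=\omega$, satisfies $\tau(\rho E_jb)=\tau(\rho b)$ for all $b\in\M$ and all $j$.

Every density $\rho$ with this property is affiliated with $\M_0$. To see this, let $\lambda>0$ be a number that is not an eigenvalue of $\rho$, and let $f=1_{(\lambda,\infty)}(\rho)$ and $g=E_jf$. Then $0\leq g\leq1$ and $\tau(\rho g)=\tau(\rho f)$. Also $\tau(g)\leq\tau(f)<\infty$, because $\tau(gh)=\tau(fE_jh)\leq\tau(f)$ for all projections $h$ of finite trace. Hence
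\begin{equation*}
\tau((\rho-\lambda)_+(1-g))+\tau((\rho-\lambda)_-g)=\tau((\rho-\lambda)(f-g))\leq0.
\end{equation*}
This forces $g=f$, so $f\in\M_0$ by \eqref{eq:M0}.

As $\omega$ is faithful, $\M_0$ contains projections of finite trace that increase to $1$. Finally, $L^2\cap\M_0$ is invariant by \eqref{eq:M0} and Lemma \ref{lem:E}, and hence so is $\M_0$.
\end{proof}

Let $\Pi\colon\M\to\M_0$ be the trace-preserving conditional expectation. By symmetry it commutes with $P_t$.

\begin{lemma}\label{lem:Pi}
We have $\xi_i^\ast\xi_j=\delta_{ij}$ and $\Pi D_j=D_j\Pi$. For every $j$ there is a $j$-calibration $(a_n^j)$ in $\M_0$.
\end{lemma}
\begin{proof}
If two of $a,b,c\in\B$ lie in $\M_0$, then by \eqref{eq:gamma} the number $\tau(\Gamma(a,b)c)$ does not change when $\Pi$ is applied to the third. Therefore $\Pi\Gamma(a)-\Gamma(\Pi a)=\Pi\Gamma(a-\Pi a)\geq0$, and $\Pi$ preserves $\Lip_1$. By Proposition \ref{prop:central} it maps $j$-calibrations to $j$-calibrations. Using one in $\M_0$, we get for $c\in\B\cap\M_0$ and $b\in\B$
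\begin{equation*}
\langle c,D_jb\rangle=\lim_n\tau(\Gamma(a_n^j,b)c^\ast)=\langle c,D_j\Pi b\rangle.
\end{equation*}
Thus $\Pi D_j=\Pi D_j\Pi$, and skew-symmetry gives $\Pi D_j=D_j\Pi$.

For a self-adjoint unit vector $y\in L^2\cap\M_0$, the vectors $\xi_j(y)$ are fixed by $J$. So the matrix of scalars $\xi_i^\ast\xi_j=\langle\xi_i(y),\xi_j(y)\rangle$ is real and symmetric. It dominates the identity matrix by \eqref{eq:lower}, applied to $\sum_jp_ja_n^j$. As its diagonal entries are $1$, it is the identity matrix.
\end{proof}

\section{Splitting}

In this section we construct the Weyl operators and the translations, and then prove the main theorem. We rely on three classical results, which we state in the form needed here.

\begin{theorem}\label{thm:quoted}
\begin{enumerate}
\item[(a)] \cite{Bar54} Every continuous projective unitary representation of $\IR^k$ has a strongly continuous lift $W$ with $W(p)W(q)=e^{ip\cdot\theta q}W(p+q)$ for a real antisymmetric matrix $\theta$.
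\item[(b)] \cite{Lan79} Let $\gamma$ be a continuous action of $\IR$ on a von Neumann algebra $\mathcal P$, and let $(u_p)$ be a strongly continuous unitary group in $\mathcal P$ with $\gamma_x(u_p)=e^{ipx}u_p$. Then $\mathcal P$ is the crossed product of the fixed-point algebra $\mathcal P^\gamma$ by $\operatorname{Ad}u$, and $\gamma$ is the dual action.
\item[(c)] \cite{Haa78} In this situation every $\gamma$-invariant n.s.f.\ weight on $\mathcal P$ equals $\phi(\int\gamma_x(\cdot)\,dx)$ for a unique n.s.f.\ weight $\phi$ on $\mathcal P^\gamma$, and its modular group extends that of $\phi$.
\end{enumerate}
\end{theorem}

Local compactness is used only in the next proposition.

\begin{proposition}\label{prop:Weyl}
There are a real antisymmetric matrix $\theta$ and a strongly continuous family of unitaries $W(p)\in\M_0\cap\A$, $p\in\IR^k$, such that
\begin{equation*}
W(p)W(q)=e^{ip\cdot\theta q}W(p+q),\qquad\nabla W(p)=i\xi_pW(p).
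\end{equation*}
\end{proposition}
\begin{proof}
Let $G_p$ be the set of unitaries $W\in\M_0$ with $W,W^\ast\in\A$ and $\nabla W=i\xi_pW$. By the product rule, $G_pG_q\subset G_{p+q}$ and $G_p^\ast=G_{-p}$. Left multiplication by $W\in G_0$ preserves $\E$, so $P_t(Wb)=WP_tb$ for $b\in L^2$. Letting $b\nearrow1$ we find that $W$ is a scalar. Thus any two elements of $G_p$ differ by a phase.

For $a\in\Lip$, the exponential series shows that $e^{ia}-1\in\A\cap\B$ and
\begin{equation}\label{eq:Duhamel}
\nabla e^{ia}=i\int_0^1e^{isa}(\nabla a)e^{i(1-s)a}\,ds.
\end{equation}
By local compactness, applied to $\cos a-1$ and $\sin a$, the strong closure $\mathcal K_R$ of $\{e^{ia}\mid a\in\Lip,\ \norm{\nabla a}\leq R\}$ is a compact set of unitaries.

Let $\sum_j\abs{p_j}\leq R$ and $a_n=\sum_jp_ja_n^j\in\M_0$. For $b\in L^2$, the convergence $\nabla a_n\to\xi_p$ is uniform on the compact set $\mathcal K_Rb$. Since $e^{isa_n}$ commutes with $\xi_p$, \eqref{eq:Duhamel} gives $\nabla e^{ia_n}-i\xi_pe^{ia_n}\to0$ strongly. By \eqref{eq:closed}, every limit point of $(e^{ia_n})$ lies in $G_p\cap\mathcal K_R$.

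Hence $p\mapsto G_p$ is a projective representation. It is continuous, because for $p_m\to p$ and $W_m\in G_{p_m}\cap\mathcal K_R$ every limit point of $(W_m)$ lies in $G_p$, again by \eqref{eq:closed}. Now apply Theorem \ref{thm:quoted}(a).
\end{proof}

Thus $\partial(W(p)b)=W(p)(\partial b+i\xi_p(b))$ for $b\in\V$. Applying $\xi_j^\ast$, respectively taking inner products, we obtain
\begin{equation}\label{eq:boost}
W(p)^\ast D_jW(p)=D_j+ip_j,\qquad W(p)^\ast\sL W(p)=\sL+2iD_p-\abs p^2
\end{equation}
on $\V$ and on the domain of $\sL$.

\begin{proposition}\label{prop:translations}
The closures of the $D_j$ generate a unitary representation $T_x=e^{D_x}$ of $\IR^k$ on $L^2$ that commutes with $(P_t)$. The formula $\beta_x(b)=T_xbT_x^\ast$ defines a continuous trace-preserving action on $\M_0$ that commutes with $(P_t)$. It satisfies $\beta_x(b)=T_x(b)$ for $b\in L^2\cap\M_0$ and $\beta_x(W(p))=e^{ip\cdot x}W(p)$.
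\end{proposition}
\begin{proof}
The two operators in \eqref{eq:boost} are unitary conjugates of $D_j$ and $\sL$, so they commute on $\cC$. Hence $D_j$ and $D_p$ commute on $\cC$. The operators $T_x$ are therefore well defined on each spectral subspace of $\sL$, and they extend to a unitary representation that commutes with $(P_t)$. The space $\V$ is a core for its generators, so \eqref{eq:boost} gives $T_xW(p)T_x^\ast=e^{ip\cdot x}W(p)$.

Let $b=P_tb_0$ with $b_0\in L^2\cap\M_0$. By Lemmas \ref{lem:smooth}(a) and \ref{lem:Pi}, the element $D_x^mb=(D_xP_{t/m})^mb_0$ lies in $\A\cap\B\cap\M_0$, and
\begin{equation*}
\norm{D_x^mb}\leq\abs x^m(m/2t)^{m/2}\norm{b_0}.
\end{equation*}
So the series $T_x(b)=\sum_mD_x^mb/m!$ converges in operator norm as well as in $L^2$, and $T_x(b)\in\M_0$. For $a\in\A\cap\B\cap\M_0$ and $c\in\V$ we have $D_x(ac)=(D_xa)c+aD_xc$, because $a$ commutes with $\xi_x^\ast$. Multiplying the power series we get $T_x(bc)=T_x(b)T_x(c)$ for $c\in\cC$, that is, $\beta_x(b)=T_x(b)$. Letting $t\to0$ gives the same for $b_0$. By weak$^\ast$ density, $\beta_x(\M_0)=\M_0$ and $\beta_x$ commutes with $P_t$. The trace is preserved because $T_x$ is unitary.
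\end{proof}

Let $\N=\M_0^\beta$. It is invariant under $(P_t)$ and normalized by the $W(p)$. The algebra $\A\cap\N$ is weak$^\ast$ dense in $\N$, as it contains $P_t\N$.

\begin{theorem}[Splitting theorem]\label{thm:main}
Let $(P_t)$ be an ergodic, locally compact, $\tau$-symmetric quantum Markov semigroup that has a carr\'e du champ and satisfies $\BE(0,N)$. Let $(\rho_x)$ be a $k$-flat, and let $\M_0$, $\N$, $W$, $\theta$, $\beta$ be as above.
\begin{enumerate}
\item[(a)] The algebra $\M_0$ is the twisted crossed product $\N\rtimes_\theta\IR^k$ generated by $\N$ and $W$, with dual action $\beta$. The trace on $\M_0$ is dual to an n.s.f.\ trace $\tau_\N$ on $\N$, the restriction of $(P_t)$ to $\N$ is $\tau_\N$-symmetric, and
\begin{equation*}
P_t(W(p)y)=e^{-t\abs p^2}W(p)P_t(y),\qquad y\in\N.
\end{equation*}
\item[(b)] We have $P_t\rho_x=\beta_{-x}(P_t\rho_0)$ for all $t>0$. Conversely, $(\beta_{-x}\sigma)_{x\in\IR^k}$ is a $k$-flat for every density $\sigma\in L^1(\M_0)$.
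\item[(c)] There is a unitary $L^2(\M,\tau)\cong L^2(\IR^k)\otimes K$ under which $P_t$ is the tensor product of the Euclidean heat semigroup and a self-adjoint contraction semigroup on a Hilbert space $K$.
\item[(d)] We have $\M_0=\M$ if and only if all $\operatorname{Ad}W(p)$ commute with $(P_t)$. In particular, this holds if $\M$ is commutative.
\item[(e)] We have $k\leq N$. If $k<N$, then \eqref{eq:BE} holds with $N-k$ in place of $N$ for all $a\in\A\cap\N$.
\item[(f)] If $k=N$, then $\N=\IC1$ and $\M=\M_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the joint functional calculus of $\sL,D_1,\dots,D_k$. Let $\Delta=\sum_jD_j^2$ and $g_t(x)=(4\pi t)^{-k/2}e^{-\abs x^2/4t}$.

(c) Since the $\xi_j$ are orthonormal, $\sum_j\norm{D_jb}_2^2\leq\E(b,b)$. So $Q_t=e^{t(\sL-\Delta)}$ is a contraction semigroup. It commutes with $T_x$, and by \eqref{eq:boost} with $W(p)$. The unitaries $U(p)=W(p)T_{\theta p}$ form a representation of $\IR^k$ with $T_xU(p)=e^{ip\cdot x}U(p)T_x$. As $P_t=e^{t\Delta}Q_t$, the claim follows from the Stone--von Neumann theorem.

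(a) Let $\M_j$ be the algebra fixed by $\beta_x$ for all $x$ in the span of $\be_1,\dots,\be_j$. The unitary group $W(s\be_j)$ lies in $\M_{j-1}$, so $\M_{j-1}=\M_j\rtimes\IR$ by Theorem \ref{thm:quoted}(b). In view of the relations between the $W(p)$, this iterated crossed product is $\N\rtimes_\theta\IR^k$. Apply Theorem \ref{thm:quoted}(c) at each step. The new weight has trivial modular group, and by uniqueness it is $\beta$-invariant. This gives a trace $\tau_\N$ with $\tau=\tau_\N(\int\beta_x(\cdot)\,dx)$ on $\M_0$.

Let $H_t^p=\int g_t(x)e^{ip\cdot x}\beta_x\,dx$. On $L^2\cap\M_0$ this map equals $e^{t(\Delta+2iD_p-\abs p^2)}$, so \eqref{eq:boost} gives
\begin{equation*}
W(p)^\ast P_t(W(p)H_t^0b)=P_tH_t^pb
\end{equation*}
for $b\in L^2\cap\M_0$. By normality this holds for all $b\in\M_0$. For $b=y\in\N$ it is the claimed formula.

For a Schwartz function $\phi$ let $W_\phi=\int\phi(p)W(p)\,dp$. Fourier inversion gives $\int\beta_x(W_\phi^\ast W_\phi)\,dx=(2\pi)^k\norm\phi_2^2$, and hence
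\begin{equation*}
\norm{W_\phi y}_2^2=(2\pi)^k\norm\phi_2^2\,\tau_\N(y^\ast y),\qquad y\in\N.
\end{equation*}
Moreover, $P_t(W_\phi y)=W_{\phi_t}P_t(y)$ with $\phi_t(p)=e^{-t\abs p^2}\phi(p)$. By polarization, the $\tau$-symmetry of $P_t$ implies its $\tau_\N$-symmetry.

(b) Fix $t>0$, $x$, $j$ and $b\in\Lip$. Put $F(y)=\tau(bP_t\rho_y)$ and $v=\Re\tau((D_jb)P_t\rho_x)$. Apply Lemma \ref{lem:slope} to $a_n^j+\epsilon b$ with $\abs\epsilon\leq1$ and let $n\to\infty$. This gives
\begin{equation*}
\Bigl(1+\epsilon\,\frac{F(x+r\be_j)-F(x)}r\Bigr)^2\leq1+2\epsilon v+C(\epsilon^2+\abs r)
\end{equation*}
with $C$ independent of $r$ and $\epsilon$. Letting $r\to0$ and then $\epsilon\to0$ from both sides, we find $\partial F/\partial x_j=v$.

Now let $b\in P_s(L^2\cap\M_0)$ be self-adjoint. Then $x\mapsto\beta_{-x}(b)\in\Lip$ has the partial derivatives $-D_j\beta_{-x}(b)$ in operator norm, and these are self-adjoint. Also $x\mapsto P_t\rho_x$ is continuous in $L^1$. So all partial derivatives of $x\mapsto\tau(\beta_{-x}(b)P_t\rho_x)$ vanish. This proves $\beta_x(P_t\rho_x)=P_t\rho_0$.

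Conversely, let $\sigma_x=\beta_{-x}\sigma$. For $a\in\Lip$ we have $\tau(a\sigma_x)=\tau(T_x(\Pi a)\sigma)$, and so
\begin{equation*}
\frac d{dq}\tau(a\sigma_{qx})=\tau((D_xa)\sigma_{qx})=\langle\xi_x(\sigma_{qx}^{1/2}),(\nabla a)(\sigma_{qx}^{1/2})\rangle.
\end{equation*}
The vector $\xi_x(\sigma_{qx}^{1/2})$ has norm $\abs x$ and commutes with the spectral projections of $\sigma_{qx}$. Its joint spectral measure for $L(\sigma_{qx})$ and $R(\sigma_{qx})$ thus lives on the diagonal, where $\Lambda(\lambda,\mu)=\mu$. Hence the derivative is bounded by $\abs x\norm{\partial a}_{\sigma_{qx}}$, and $\W(\sigma_0,\sigma_x)\leq\abs x$.

For the reverse bound let $S=\epsilon^{-1}\Im W(\epsilon x/\abs x)$. With $h_n$ from Lemma \ref{lem:smooth}(d) we have $h_nSh_n\in\Lip$ and $\limsup_n\norm{\nabla(h_nSh_n)}\leq1$. Therefore
\begin{equation*}
d(\sigma_0,\sigma_x)\geq\tau((\beta_x(S)-S)\sigma)\to\abs x\qquad\text{as }\epsilon\to0.
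\end{equation*}
Since $\sigma$ may be replaced by any $\sigma_y$, the orbit is a flat.

(d) The formula for $\partial(W(p)b)$ and its image under $J$ give
\begin{equation*}
\partial(W(p)bW(p)^\ast)=W(p)\bigl(\partial b+i\xi_p(b)-i\tilde\xi_p(b)\bigr)W(p)^\ast,\qquad b\in\V.
\end{equation*}
The term $\xi_p(b)-\tilde\xi_p(b)$ is linear in $p$. So all $\operatorname{Ad}W(p)$ preserve $\E$ if and only if it always vanishes. By \eqref{eq:M0} this means $\M_0=\M$.

(e) Write $W(s\be_j)=e^{isX_j}$. We test \eqref{eq:BE} with a bounded substitute for $\frac12\sum_jX_j^2$, namely
\begin{equation*}
c_\epsilon=-\epsilon^{-2}\sum_j\cos\epsilon X_j\in\A.
\end{equation*}
We have $\nabla c_\epsilon=\sum_j\xi_jS_j$ with $S_j=\epsilon^{-1}\sin\epsilon X_j$, and $P_tc_\epsilon=e^{-t\epsilon^2}c_\epsilon$ by (a). As $\epsilon\to0$, we get the strong limits $\sL P_tc_\epsilon\to k$ and
\begin{equation*}
P_t\Gamma(c_\epsilon)-\Gamma(P_tc_\epsilon)=\sum_j\frac{1-e^{-2t\epsilon^2}+(e^{-2t\epsilon^2}-e^{-4t\epsilon^2})\cos2\epsilon X_j}{2\epsilon^2}\to2tk.
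\end{equation*}
Define $\mathcal R$ on $\A$ by \eqref{eq:deficit}. Let $b\in\A$ be such that $\kappa=\lim_{\epsilon\to0}\mathcal R(c_\epsilon,b)$ exists, and put $m=\tau(\sigma\sL P_tb)$. Lemma \ref{lem:smooth}(e), applied to $b+\lambda c_\epsilon$, yields
\begin{equation}\label{eq:quadratic}
\mathcal R(b,b)+2\Re(\bar\lambda\kappa)+2tk\abs\lambda^2\geq\frac{2t}N\abs{m+k\lambda}^2\qquad\text{for all }\lambda\in\IC.
\end{equation}
For $b=0$ this says $k\leq N$.

If $b\in\A\cap\N$, then $b$ commutes with all $T_x$, so $(\xi_j^\ast\nabla b)y=D_j(by)-bD_jy=0$ for $y\in\V$. The same holds for $P_tb$, and therefore $\kappa=0$. For $k<N$, the choice $\lambda=m/(N-k)$ gives $\mathcal R(b,b)\geq\frac{2t}{N-k}\abs m^2$.

(f) Let $k=N$ and $b\in P_s(L^2\cap\M)$. Then
\begin{equation*}
\mathcal R(c_\epsilon,b)=\sum_j\langle\sigma,(P_tS_j-e^{-t\epsilon^2}S_jP_t)D_jb\rangle.
\end{equation*}
By \eqref{eq:boost} and $-D_j^2\leq-\sL$ we have, as operators on $L^2$,
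\begin{equation*}
P_tS_j-e^{-t\epsilon^2}S_jP_t=\frac{e^{-t\epsilon^2}}{2i\epsilon}\sum_\pm\pm W(\pm\epsilon\be_j)(e^{\pm2it\epsilon D_j}-1)P_t\to2tD_jP_t
\end{equation*}
strongly. So $\kappa=2t\tau(\sigma\Delta P_tb)$. On the other hand, the quadratic terms in \eqref{eq:quadratic} cancel, which forces $\kappa=2tm$. Hence $\sL=\Delta$ on all of $L^2(\M,\tau)$.

In particular $P_t=H_t^0$ on $\M_0$, so $\N=\IC1$ by ergodicity. It follows that $\int\beta_x(f)\,dx=\tau(f)/\tau_\N(1)$ for positive $f\in\M_0$, and thus
\begin{equation}\label{eq:decay}
\sup_{t>0}t^{k/2}\norm{P_tf}<\infty\qquad\text{for every projection }f\in\M_0\text{ of finite trace}.
\end{equation}

It remains to show that $\Pi y=0$ implies $y=0$ for $y\in\M$. Let $f\in\M_0$ be a projection of finite trace, and put $z=fyf$ and $a=W(p)z$. Then $a\in L^1$ and $\Pi a=0$. The real and imaginary parts of $a$ lie between $\pm\norm y f'$, where $f'=f\vee W(p)fW(p)^\ast$. By \eqref{eq:decay}, $t^{k/2}P_ta$ is bounded. By Lemma \ref{lem:smooth}(c),
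\begin{equation*}
\norm{P_{t+s}a-P_ta}\leq4\sqrt N\,\frac st\,\norm{P_{t/2}a}.
\end{equation*}
So every weak$^\ast$ limit point of $t^{k/2}P_ta$ as $t\to\infty$ is fixed by the semigroup. It is thus a scalar, and it vanishes because it lies in the kernel of $\Pi$.

Let $\mu$ be the joint spectral measure of $-iD_1,\dots,-iD_k$ for the vector $z$. By \eqref{eq:boost} we have shown that for every $p\in\IR^k$
\begin{equation*}
t^{k/2}\int e^{-t\abs{q+p}^2}\,d\mu(q)=t^{k/2}\langle a,P_ta\rangle\to0\qquad\text{as }t\to\infty.
\end{equation*}
Hence $\mu(B_r(q))=o(r^k)$ as $r\to0$, at every point $q$. If $\mu$ were nonzero, repeated bisection would produce nested dyadic cubes of side $2^{-n}$ and measure at least $\delta2^{-nk}$ for some $\delta>0$. This is impossible at their limit point. So $z=0$, and letting $f\nearrow1$ gives $y=0$.
\end{proof}

\begin{remark}
Parts (a)--(d) remain true if $\BE(0,N)$ is replaced by the entropic condition $\mathrm{CGE}(0,N)$ of \cite{WZ23}, that is, by
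\begin{equation*}
\norm{\partial P_ta}_\sigma^2+\frac{2t}N\abs{\tau(\sigma\sL P_ta)}^2\leq\norm{\partial a}_{P_t\sigma}^2
\end{equation*}
for all matrix amplifications. Indeed, their proofs use only \eqref{eq:HJ}, which is immediate from this condition, and $\Gamma(P_ta)\leq P_t\Gamma(a)$. To obtain the latter, apply the condition to $a\otimes e_{12}$ and a multiple of $\operatorname{diag}(\epsilon\sigma',\sigma)$, with $\sigma,\sigma'$ bounded and $\sigma'$ faithful. Then use that $\log(1/\epsilon)\Lambda(\epsilon\lambda,\mu)$ is at most $\max(\lambda,\mu)$ and tends to $\mu$ for $\lambda>0$.
\end{remark}

\section{Examples}

The first two examples show that the theorem covers the classical case and that part (f) is an exact characterization. The other two show its limits.

\begin{example}
Let $M$ be a complete connected Riemannian manifold of dimension $N$ with nonnegative Ricci curvature. Its heat semigroup satisfies our assumptions. For compactly supported densities, $\W$ is bounded by the $L^2$-Wasserstein distance. So Dirac masses belong to $\overline\St$, and between them both $d$ and $\W$ equal the Riemannian distance. A line in $M$ thus gives a line in our sense, and Theorem \ref{thm:main} yields $L^\infty(M)=\N\mathbin{\bar\otimes}L^\infty(\IR)$ with the product measure and the product semigroup.
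\end{example}

\begin{example}
Let $\M=\IC\rtimes_\theta\IR^n$ be a Moyal space, with $\tau(W_\phi)=\phi(0)$ and $P_tW(p)=e^{-t\abs p^2}W(p)$. Here $\partial=(\delta_1,\dots,\delta_n)$ consists of the generators of the dual action. From $\Gamma_2(a)=\sum_{i,j}\abs{\delta_i\delta_ja}^2\geq\frac1n\abs{\sL a}^2$ we get $\BE(0,n)$, and ergodicity is clear.

To check local compactness, identify $L^2$ with $L^2(\IR^n)$ through $\phi\mapsto W_\phi$, and fix $y=W_\psi$ with a Schwartz function $\psi$. For contractions $a\in\Lip_1$, the elements $ay$ have bounded energy, and $\norm{ay(W(q)-1)}_2\to0$ uniformly as $q\to0$. Right multiplication by $W(q)$ is the translation by $q$ up to the phase $e^{ip\cdot\theta q}$, so the Kolmogorov--Riesz criterion applies.

The second half of the proof of (b), with the constant vector fields in $\cH=(L^2)^n$, shows that every orbit of the dual action in $\St$ is an $n$-flat. For the spectral distance on the Moyal plane, the corresponding fact is due to Martinetti and Tomassini \cite{MT13}. Hence every $\theta$ occurs in part (f).
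\end{example}

\begin{example}\label{ex:orbifold}
Let $\M=L^\infty(\IR)\rtimes\IZ_2$ for the reflection $s\mapsto-s$. Write its elements as $f+gu$, and let
\begin{equation*}
\tau(f+gu)=\int f,\qquad\sL(f+gu)=f''+(g''-g)u.
\end{equation*}
Put $\chi(f+gu)=f-gu$, $\delta_1(f+gu)=f'+g'u$ and $\delta_2(f+gu)=gu$. Then $\delta_i(ab)=\delta_i(a)b+\chi(a)\delta_i(b)$. So $\partial=(\delta_1,\delta_2)$ is a derivation into $L^2\oplus L^2$, with the left action twisted by $\chi$ and $J(\eta_1,\eta_2)=(\chi(\eta_1^\ast),-\chi(\eta_2^\ast))$. Both $\delta_i$ commute with $\sL=\delta_1^2-\delta_2^2$, which gives $\Gamma_2(a)=\sum_{i,j}\abs{\delta_i\delta_ja}^2\geq\frac12\abs{\sL a}^2$. The semigroup is ergodic, and it is locally compact by the Arzel\`a--Ascoli theorem.

For a density $\sigma\in L^1(\IR)$ we have $\norm{\partial(f+gu)}_\sigma^2\geq\int\abs{f'}^2\sigma$, and $\Gamma(f)=\abs{f'}^2$. So the translates of $\sigma$ form a line. Nevertheless, $\M$ itself has no decomposition as in Theorem \ref{thm:main}(a). For $0<p<1$, a unitary $W$ with $P_tW=e^{-tp^2}W$ is a multiple of $e^{\pm ips}$. The dual action would therefore map the central element $\cos ps$ to $\cos p(s\pm x)$, which is not central for small $x\neq0$.
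\end{example}

\begin{example}\label{ex:Z}
The operator $\sL f(n)=f(n+1)+f(n-1)-2f(n)$ on $\IZ$ satisfies all our assumptions with $N=2$. Let $\rho_n=\frac12 1_{\{n,n+1\}}$ and interpolate linearly. Since $\frac12\abs{f(n+2)-f(n)}\leq\Gamma(f)(n+1)^{1/2}$, with equality where $f$ is affine, this curve is isometric for $d$. But $\sL$ is bounded, so the conclusion of Theorem \ref{thm:main}(c) fails. The condition on $\W$ in the definition of a flat therefore cannot be dropped.
\end{example}

\begin{thebibliography}{LMP24}

\bibitem[ABS19]{ABS19} L.~Ambrosio, E.~Bru\`e and D.~Semola. Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces. \emph{Geom. Funct. Anal.} 29 (2019).

\bibitem[Bar54]{Bar54} V.~Bargmann. On unitary ray representations of continuous groups. \emph{Ann. of Math.} 59 (1954).

\bibitem[BB00]{BB00} J.-D.~Benamou and Y.~Brenier. A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem. \emph{Numer. Math.} 84 (2000).

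\bibitem[CC96]{CC96} J.~Cheeger and T.~H.~Colding. Lower bounds on Ricci curvature and the almost rigidity of warped products. \emph{Ann. of Math.} 144 (1996).

\bibitem[CG71]{CG71} J.~Cheeger and D.~Gromoll. The splitting theorem for manifolds of nonnegative Ricci curvature. \emph{J. Differential Geom.} 6 (1971).

\bibitem[CM14]{CM14} E.~A.~Carlen and J.~Maas. An analog of the 2-Wasserstein metric in non-commutative probability under which the fermionic Fokker--Planck equation is gradient flow for the entropy. \emph{Comm. Math. Phys.} 331 (2014).

\bibitem[CM17]{CM17} E.~A.~Carlen and J.~Maas. Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance. \emph{J. Funct. Anal.} 273 (2017).

\bibitem[Con89]{Con89} A.~Connes. Compact metric spaces, Fredholm modules, and hyperfiniteness. \emph{Ergodic Theory Dynam. Systems} 9 (1989).

\bibitem[CS03]{CS03} F.~Cipriani and J.-L.~Sauvageot. Derivations as square roots of Dirichlet forms. \emph{J. Funct. Anal.} 201 (2003).

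\bibitem[EKS15]{EKS15} M.~Erbar, K.~Kuwada and K.-T.~Sturm. On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces. \emph{Invent. Math.} 201 (2015).

\bibitem[Gig13]{Gig13} N.~Gigli. The splitting theorem in non-smooth context. arXiv:1302.5555.

\bibitem[Haa78]{Haa78} U.~Haagerup. On the dual weights for crossed products of von Neumann algebras I, II. \emph{Math. Scand.} 43 (1978).

\bibitem[JM10]{JM10} M.~Junge and T.~Mei. Noncommutative Riesz transforms -- a probabilistic approach. \emph{Amer. J. Math.} 132 (2010).

\bibitem[Klo10]{Klo10} B.~Kloeckner. A geometric study of Wasserstein spaces: Euclidean spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 9 (2010).

\bibitem[Kuw15]{Kuw15} K.~Kuwada. Space-time Wasserstein controls and Bakry--Ledoux type gradient estimates. \emph{Calc. Var. Partial Differential Equations} 54 (2015).

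\bibitem[Lan79]{Lan79} M.~B.~Landstad. Duality theory for covariant systems. \emph{Trans. Amer. Math. Soc.} 248 (1979).

\bibitem[Li25]{Li25} Z.~Li. On the rigidity of Wasserstein contraction along heat flows. arXiv:2505.02280.

\bibitem[LMP24]{LMP24} S.~Liu, F.~M\"unch and N.~Peyerimhoff. Rigidity properties of the hypercube via Bakry--\'Emery curvature. \emph{Math. Ann.} 388 (2024).

\bibitem[LV09]{LV09} J.~Lott and C.~Villani. Ricci curvature for metric-measure spaces via optimal transport. \emph{Ann. of Math.} 169 (2009).

\bibitem[MM17]{MM17} M.~Mittnenzweig and A.~Mielke. An entropic gradient structure for Lindblad equations and couplings of quantum systems to macroscopic models. \emph{J. Stat. Phys.} 167 (2017).

\bibitem[MT13]{MT13} P.~Martinetti and L.~Tomassini. Noncommutative geometry of the Moyal plane: translation isometries, Connes' distance on coherent states, Pythagoras equality. \emph{Comm. Math. Phys.} 323 (2013).

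\bibitem[Rie98]{Rie98} M.~A.~Rieffel. Metrics on states from actions of compact groups. \emph{Doc. Math.} 3 (1998).

\bibitem[Stu06]{Stu06} K.-T.~Sturm. On the geometry of metric measure spaces I, II. \emph{Acta Math.} 196 (2006).

\bibitem[Wir18]{Wir18} M.~Wirth. A noncommutative transport metric and symmetric quantum Markov semigroups as gradient flows of the entropy. arXiv:1808.05419.

\bibitem[Wir22]{Wir22} M.~Wirth. A dual formula for the noncommutative transport distance. \emph{J. Stat. Phys.} 187 (2022).

\bibitem[Wir26]{Wir26} M.~Wirth. Rigidity in the Lichnerowicz inequality for word-length semigroups. arXiv:2611.27204.

\bibitem[WZ23]{WZ23} M.~Wirth and H.~Zhang. Curvature-dimension conditions for symmetric quantum Markov semigroups. \emph{Ann. Henri Poincar\'e} 24 (2023).

\end{thebibliography}

\end{document}
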